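\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[all]{xy}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{rema}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\one}{\mathbf 1}
\newcommand{\Sm}{\mathbf{Sm}}
\newcommand{\SH}{\mathbf{SH}}
\newcommand{\Ho}{\mathbf{Ho}_\bullet}
\newcommand{\BGL}{\mathrm{BGL}}
\newcommand{\BGLhat}{\widehat{\BGL}}
\newcommand{\HD}{\mathrm H_{\mathrm D}}
\newcommand{\HB}{\mathrm H_{\mathrm B}}
\newcommand{\Hhat}{\widehat{\mathrm H}}
\newcommand{\Khat}{\widehat{\mathrm K}}
\newcommand{\Shat}{\widehat S}
\newcommand{\Ds}{\mathrm D_s}
\newcommand{\Dt}{\widetilde{\mathrm D}}
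\newcommand{\Kt}{\widetilde K}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\chD}{\ch_{\mathrm D}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\hofib}{hofib}

\begin{document}

\title{Arakelov motivic cohomology and arithmetic $K$-theory:\\ a short proof of the comparison}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Scholbach's theorem identifying Arakelov motivic cohomology with arithmetic $K$-theory. The proof rests on the Deligne cohomology of Grassmannians. It yields a canonical isomorphism with integral coefficients and needs no hypothesis on the $K$-groups of the base. We also reprove the accompanying stable unicity theorem under weaker assumptions. Its unstable counterpart is obtained for morphisms of fibrations and, after looping once, for arbitrary maps completing the diagram.
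\end{abstract}

The aim of this note is to simplify the proof of the main theorem of \cite{Sch}, which relates two ways of forming the homotopy fiber of the Beilinson regulator. Let $S$ be a regular scheme of finite type over an arithmetic ring. Holmstrom and Scholbach \cite{HS} define a spectrum $\BGLhat$ by a fiber sequence
$$\BGLhat \to \BGL \stackrel{\chD}\longrightarrow \oplus_{p \in \Z} \HD\{p\},$$
in which $\BGL$ represents $K$-theory and $\HD$ represents real Deligne cohomology. We write $\Hhat^*(-/S)$ for the cohomology theory of $\BGLhat$. On the classical side, let $\Khat_n(X)$ be the kernel of the Chern form on the arithmetic $K$-group of Gillet--Soul\'e and Takeda \cite{GS,Ta}. Consider the following conditions:
\begin{enumerate}[(a)]
\item the Chern character $K_0(S) \to \oplus_p \HD^{2p}(S,p)$ is injective;
\item $K_1(S)$ is a direct sum of a finite group and a divisible group;
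\item the Chern character is injective on $K_0(S)_\Q$.
\end{enumerate}
Under (a) and (b), Theorem 6.1 of \cite{Sch} asserts that compatible endomorphisms of $K$-theory and Deligne cohomology extend uniquely to the fiber, both (i) unstably and (ii) stably. It deduces (iii) a canonical isomorphism
\begin{equation}\label{main}\tag{*}
\Khat_n(X) \cong \Hhat^{-n}(X/S), \qquad X \in \Sm/S,\ n \geq 0.
\end{equation}
Under (c), it gives \eqref{main} with rational coefficients.

We prove \eqref{main} integrally and without any of the three conditions (Theorem \ref{comparison}). The two sides are the homotopy groups of the fibers of two maps out of $\Z \times \Gr$. These maps are homotopic, and the issue is that the resulting isomorphism of fibers might depend on the homotopy. Two homotopies differ by Deligne cohomology classes of $\Z \times \Gr$. On the rank zero component, each of these classes is a polynomial without constant term in the components of the Chern character. \emph{It therefore vanishes on the fiber of the Chern character}, and all homotopies give the same isomorphism.

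This removes most of the steps of the proof in \cite{Sch}. We do not lift the classical regulator to naive spectra and then to $\SH(S)$. We do not use Riou's description of the stable operations on $\BGL$, with its $\mathrm R^1 \varprojlim$ terms. Neither (i) nor (ii) enters the proof of \eqref{main}.

The unicity statements are treated separately in Section \ref{sectUnicity}. Statement (ii) is proved in full, under weaker hypotheses (Theorem \ref{stable}). Statement (i) is proved for every $S$ if the diagram is read as a morphism of fibrations. If its squares are only required to commute one by one in the homotopy category, we obtain unicity under (a) after looping once, which determines the action on all the groups $\Khat_n(X)$ (Theorem \ref{unstable}). For this second reading we do \emph{not} prove unicity before looping. The argument offered for it in \cite{Sch} has a gap, see Remark \ref{gap}.

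The reduction of statements on higher $K$-theory to universal characteristic classes goes back to Gillet \cite{Gi}; we use it in the form given by Riou \cite{Ri}. The stable analogue of the vanishing above, namely that maps $\BGL \to \oplus_p \HD\{p\}[-1]$ factor through $\chD$, is a step in Scholbach's proof of (ii). The role of the odd cohomology of a classifying space in unicity questions is familiar from differential cohomology \cite{BS}. There it vanishes for rationally even theories, while here it only vanishes on the fiber. Bunke and Tamme \cite{BT} give another spectrum-level construction of the regulator, and Bunke, Nikolaus and Tamme \cite{BNT} prove that, over $\CC$, it has an essentially unique $E_\infty$-refinement. We do not use these last three papers.

\section{Comparison of the regulators}

We first collect the definitions and standard facts that we need; no result of \cite{Sch} is used. We then write down the Deligne cohomology of the $K$-theory space and deduce that $\chD$ induces the Beilinson regulator.

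Throughout, $B$ is an arithmetic ring whose generic fiber $k = B \otimes \Q$ is a field, and $S$ is a regular separated scheme of finite type over $B$. We may assume that $S$ is connected. We also assume $S_k \neq \emptyset$, since otherwise $\HD = 0$ and there is nothing to prove. Then $X_k$ is irreducible, and $X(\CC)$ is non-empty, for every connected $X \in \Sm/S$.

A \emph{motivic space} is an $\A^1$-invariant presheaf of spaces on $\Sm/S$ satisfying Nisnevich descent. Fibers, limits and colimits are taken in the homotopical sense. Fibers of motivic spaces are computed sectionwise. We write $[-,-]$ for morphisms in the pointed homotopy category $\Ho(S)$, $\Omega$ for the simplicial loop space, and $\Omega^\infty$ for the right adjoint of $\Sigma^\infty_{\PP^1}$. If the target is a loop space, pointed homotopy classes inject into unpointed ones. The sphere spectrum is $\one$, and $E\{p\} := E(p)[2p]$.

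\subsection{Reminders on $K$-theory and Deligne cohomology}\label{reminders}

Let $S_*$ be the presheaf given by Waldhausen's $S$-construction of hermitian vector bundles, and put $K := \Omega S_*$. The spaces $S_*(X)$ are connected, and $\pi_n K(X) = K_n(X)$. On regular schemes, $K$-theory is homotopy invariant, satisfies Nisnevich descent and vanishes in negative degrees \cite{TT}. Thus $S_*$ and $K$ are motivic spaces.

Let $\Gr_{d,r}$ be the Grassmannian of rank $d$ subbundles $\mathcal M \subset \cO^{d+r}$ over $S$, and let $\Gr := \varinjlim \Gr_{d,r}$. The classes $n + [\mathcal M] - d$ on $\{n\} \times \Gr_{d,r}$ define a motivic equivalence $\Z \times \Gr \to K$ \cite[Section 4, Theorem 3.13]{MV}. It identifies $\Gr$ with the rank zero part $\Kt \subset K$. A map $K^m \to K$ is determined up to homotopy by its effect on $K_0(-)^m$, and for $m=1$ by its restrictions to the $\{n\} \times \Gr_{d,r}$ \cite[1.1.4, 1.1.6, 1.2.10]{Ri}. Consequently, the isomorphism
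$$\tau : K \stackrel\cong\longrightarrow \Omega^\infty \BGL$$
in $\Ho(S)$ that induces the identity on $K_0$ is unique, and it is additive.

The ring spectrum $\BGL$ has a periodicity isomorphism $\BGL\{1\} \cong \BGL$ given by $u = [\cO(1)] - 1 \in K_0(\PP^1)$. Using it, the decomposition into Adams eigenspaces becomes an isomorphism of ring spectra
$$\BGL_\Q = \oplus_{p \in \Z} \HB\{p\},$$
where $\HB$ is the Beilinson motivic cohomology spectrum. The unit $\one_\Q \to \HB$ becomes an isomorphism after smashing with $\HB$. See \cite[Section 5]{Ri} and \cite[Sections 14.1, 14.2]{CD}.

We write $\HD^n(X,p)$ for the real Deligne cohomology of $X_k$. It vanishes unless $0 \leq n \leq 2 \dim X_k + 1$. By \cite[Section 3]{HS}, it is represented, together with its product, by a commutative ring spectrum $\HD \in \SH(S)_\Q$. The $\PP^1$-suspension isomorphism of $\HD$ is multiplication by $c_1(\cO(1))$, and $\HD \to \HB \wedge \HD$ is an isomorphism. This gives a ring map $\rho : \HB \to \HD$. By definition,
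$$\chD := \id \wedge 1 : \BGL \to R := \BGL \wedge \HD = \oplus_p \HD\{p\}, \qquad \BGLhat := \hofib \chD.$$
Thus $\chD$ is rationalization followed by $\oplus_p \rho\{p\}$, and $\Hhat^{-n}(X/S) = \pi_n (\Omega^\infty \BGLhat)(X)$ for $n \geq 0$.

Let $\mathrm D$ be Burgos' complex of differential forms, graded so that its $n$-th homology on $X$ is $\oplus_p \HD^{2p-n}(X,p)$. Let $\Ds$ be the simplicial abelian presheaf attached to $\tau_{\geq 0} \mathrm D$, and let $\Ds[-1]$ be its sectionwise connected delooping. By the construction of $\HD$, there is an additive identification $\Omega^\infty R = \Ds$. In view of the vanishing range, the sum over $p$ is also a product. So, for any pointed presheaf $T$,
\begin{equation}\label{mapsToD}
[T, \Omega^j \Ds] = \prod_{p} \widetilde{\mathrm H}_{\mathrm D}^{2p-j}(T,p).
\end{equation}

Finally, Burgos and Wang \cite[3.11, 5.2, 6.13]{BW} construct a map of pointed simplicial presheaves $\ch_S : S_* \to \Ds[-1]$ such that
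$$\ch := \Omega\, \ch_S : K \to \Ds$$
induces the Beilinson regulator on homotopy groups. On $K_0$ this is the usual Chern character. We denote the components of $\ch$ by $\ch_p \in \HD^{2p}(K,p)$.

\subsection{Comparison}

\begin{lemm}\label{polynomial}
For $X \in \Sm/S$ and $m \geq 1$, the bigraded ring $\HD^*(X \times \Kt^m, *)$ is the polynomial algebra over $\HD^*(X,*)$ on the classes $\ch_1, \ch_2, \dots$ of the $m$ factors. Its elements are determined by their restrictions to the schemes $X \times \Gr_{d,r}^m$.
\end{lemm}

\begin{proof}
As in every oriented theory, $\HD^*(X \times \Gr_{d,r}, *)$ is the polynomial algebra over $\HD^*(X,*)$ on the Chern classes $c_1, \dots, c_d$ of $\mathcal M$, modulo relations of cohomological degree $> 2r$ \cite[Proposition 6.1]{NSO}. Apply this $m$ times. Since $\HD^*(X,*)$ vanishes in negative degrees, the cohomology of $X \times \Gr_{d,r}^m$ in any fixed degree is constant for large $d$ and $r$. The Milnor sequence now gives both claims, with the $c_p$ in place of the $\ch_p$. By Newton's formula, $\ch_p$ is $\pm c_p/(p-1)!$ plus a polynomial in $c_1, \dots, c_{p-1}$, so the $\ch_p$ are polynomial generators as well.
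\end{proof}

\begin{theo}\label{regulator}
We have $\Omega^\infty \chD \circ \tau = \ch$ in $[K, \Ds]$. In particular, $\chD$ induces the Beilinson regulator on $K_n(X)$ for all $X \in \Sm/S$ and $n \geq 0$.
\end{theo}

\begin{proof}
By \eqref{mapsToD} and Lemma \ref{polynomial}, it is enough to compare the two maps on $K_0(-)$, where both are additive. The splitting principle and Jouanolou's trick reduce us to the class of $\cO(1)$ on $\PP^n_S$, $n \geq 1$. The element $t = \log [\cO(1)] \in K_0(\PP^n_S)_\Q$ has Adams weight one, so $\chD[\cO(1)] = \exp \rho(t)$. It remains to see that $\rho(t) = c_1(\cO(1))$ in $\HD^2(\PP^n_S, 1)$. By the projective bundle formula, this group restricts isomorphically to $\HD^2(\PP^1_S,1)$. On $\PP^1$, the class $t = u$ is the suspension of $1$. Hence so is $\rho(t)$, that is, $\rho(t) = c_1(\cO(1))$.
\end{proof}

\section{Comparison with arithmetic $K$-theory}

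In this section we construct the isomorphism \eqref{main}. Put
$$\Shat := \hofib(\ch_S : S_* \to \Ds[-1]), \qquad F := \Omega \Shat = \hofib(\ch : K \to \Ds),$$
and let $q : F \to K$ be the projection. Takeda's description of the kernel of the Chern form \cite[Corollary 4.9]{Ta} reads
\begin{equation}\label{takeda}
\Khat_n(X) = \pi_{n+1} \Shat(X) = \pi_n F(X), \qquad n \geq 0.
\end{equation}
For non-proper $X$ one uses forms with logarithmic singularities, as in \cite{Sch}, and \eqref{takeda} may serve as the definition.

Consider two fiber sequences of pointed motivic spaces, and maps $a$, $c$ such that the square on the right commutes in $\Ho(S)$:
\begin{equation}\label{square}
\vcenter{\xymatrix{
E \ar[r]^e \ar@{.>}[d] & A \ar[r]^f \ar[d]^a & C \ar[d]^c \\
E' \ar[r] & A' \ar[r]^{f'} & C'.
}}
\end{equation}
Representatives of $a$ and $c$, together with a pointed homotopy $h : f'a \simeq cf$, determine a map $E \to E'$. Any element of $[E,E']$ arising in this way is said to be \emph{induced} by $(a,c)$. Composites and products of induced maps are induced. If $a$ and $c$ are isomorphisms, then so is every induced map.

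\begin{theo}\label{comparison}
Let $S$ be any regular scheme of finite type over an arithmetic ring. The pair $(\tau, \id_{\Ds})$ induces exactly one map
$$\iota : F \to \Omega^\infty \BGLhat$$
in $\Ho(S)$, and this map is an additive isomorphism. It gives canonical isomorphisms of groups
$$\Khat_n(X) \cong \Hhat^{-n}(X/S), \qquad X \in \Sm/S,\ n \geq 0,$$
compatible with pullback and with the long exact sequences of the two fibers. The same therefore holds with rational coefficients.
\end{theo}

The proof uses two lemmas. The first one is formal.

\begin{lemm}\label{formal}
In \eqref{square}, suppose that $C'$ is a loop space and that the map $e^* : [A, \Omega C'] \to [E, \Omega C']$ is zero. Then $(a,c)$ induces exactly one element of $[E,E']$.
\end{lemm}

\begin{proof}
A lift of $ae$ to $E'$ is a path in $\Map_\bullet(E,C')$ from $f'ae$ to the constant map. For the map determined by $h$, this path is $he$, followed by the image under $c$ of the tautological null-homotopy of $fe$. So only the path class of $he$ matters. Two choices of $h$ differ by an element of the source of the restriction map
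$$\pi_1(\Map_\bullet(A,C'), f'a) \to \pi_1(\Map_\bullet(E,C'), f'ae).$$
Translation in $C'$ identifies this map with $e^*$, which is zero. Finally, if we move $a$ or $c$ by a homotopy and carry $h$ along, the induced map moves by a homotopy.
\end{proof}

\begin{lemm}\label{vanishing}
For $m \geq 1$, the map $(q^m)^* : [K^m, \Omega \Ds] \to [F^m, \Omega \Ds]$ is zero.
\end{lemm}

\begin{proof}
We have $q^* \ch_p = 0$ for all $p$. As $\ch_0$ is the rank, $q$ factors through $\Kt$. By \eqref{mapsToD} and Lemma \ref{polynomial}, each component of a pointed map $\Kt^m \to \Omega\Ds$ is a polynomial over $\HD^*(S,*)$ in the classes $\ch_p$ of the factors. Its constant term is its value at the base point, which is zero. Hence it pulls back to zero on $F^m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{comparison}]
Since $\Omega^\infty$ preserves fibers, $\Omega^\infty \BGLhat$ is the fiber of $\Omega^\infty \chD$. By Theorem \ref{regulator}, the pair $(\tau, \id)$ induces an isomorphism $\iota$. It is unique by Lemma \ref{formal} and Lemma \ref{vanishing} with $m=1$.

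Both $\ch$ and $\Omega^\infty \chD$ are loop maps, so the addition on either fiber is induced by the additions on source and target. As $\tau$ is additive, the two maps
$$\iota \circ {+} \quad \text{and} \quad {+} \circ (\iota \times \iota) : F \times F \to \Omega^\infty \BGLhat$$
are induced by the same pair. They agree by the same lemmas with $m=2$. Now evaluate on $X$, take homotopy groups and use \eqref{takeda}.
\end{proof}

\section{Unicity of endomorphisms}\label{sectUnicity}

We now turn to parts (ii) and (i) of \cite[Theorem 6.1]{Sch}. The two subsections are independent of each other.

\subsection{The stable case}

\begin{theo}\label{stable}
Let $N$ be the kernel of the Chern character on $K_0(S)$. Suppose that
$$\Hom(\Q, N) = 0 \quad \text{and} \quad \Ext(\Q, K_1(S)) = 0.$$
This holds under conditions (a) and (b). Then, for all maps $b$, $d$ in $\SH(S)$ with $\chD b = d\, \chD$, exactly one map $\widehat b$ makes the following diagram commute:
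$$\xymatrix{
R[-1] \ar[r] \ar[d]^{d[-1]} & \BGLhat \ar[r] \ar@{.>}[d]^{\widehat b} & \BGL \ar[r]^{\chD} \ar[d]^b & R \ar[d]^d \\
R[-1] \ar[r] & \BGLhat \ar[r] & \BGL \ar[r]^{\chD} & R.
}$$
Under condition (c) alone, the same is true for $\BGL_\Q$ and $\BGLhat_\Q$.
\end{theo}

Because $R$ is rational, we only need to control maps out of $\BGL_\Q$. These are much easier to describe than maps out of $\BGL$.

\begin{lemm}\label{rational}
Under the hypotheses of Theorem \ref{stable}, any map $x : \BGL_\Q \to \BGL$ with $\chD x = 0$ is zero.
\end{lemm}

\begin{proof}
Let $C$ be the cone of $\one_\Q \to \HB$. Then $\BGL \wedge C = \oplus_p \HB\{p\} \wedge C = 0$. As $\BGL$ is a ring spectrum, it receives no non-zero map from a shift or twist of $C$. Therefore
$$\Hom(\BGL_\Q, \BGL) = \prod_p \Hom(\HB\{p\}, \BGL) = \prod_p \Hom(\one_\Q\{p\}, \BGL).$$
The map $\chD$ is $\BGL$-linear, so it commutes with periodicity. It thus suffices to prove the claim for maps $x : \one_\Q \to \BGL$. A free resolution of $\Q$ gives an exact sequence
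$$0 \to \Ext(\Q, K_1(S)) \to \Hom(\one_\Q, \BGL) \to \Hom(\Q, K_0(S)) \to 0.$$
The left term vanishes, and the image of $x$ on the right lies in $\Hom(\Q,N) = 0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{stable}]
Existence is an axiom of triangulated categories. For unicity, put $W := \BGLhat[1]$ and consider the triangle
$$\BGL \stackrel{\chD}\longrightarrow R \stackrel i\longrightarrow W \stackrel\pi\longrightarrow \BGL[1].$$
We must show that any $\varphi : W \to W$ with $\pi\varphi = 0$ and $\varphi i = 0$ is zero. The first equation gives $\varphi = i\psi$ with $\psi : W \to R$. The second then gives $\psi i = \chD \lambda$ with $\lambda : R \to \BGL$. Hence $\chD \lambda\, \chD = 0$. As $R$ is rational, $\Hom(\BGL, R) = \Hom(\BGL_\Q, R)$, so Lemma \ref{rational} applies and yields $\lambda\, \chD = 0$. Thus $\lambda = \lambda' i$ with $\lambda' : W \to \BGL$. Now $(\psi - \chD\lambda')i = 0$, so
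$$\psi - \chD \lambda' = \theta\pi \quad \text{for some } \theta : \BGL[1] \to R.$$
Since $R$ is an $\HD$-module, $\theta$ factors through $\id \wedge 1 : \BGL[1] \to \BGL[1] \wedge \HD$, which is $\chD[1]$. Therefore $\theta \pi = 0$ and $\varphi = i\, \chD \lambda' = 0$.

For the last assertion, replace $\BGL$ by $\BGL_\Q$ and $K_n(S)$ by $K_n(S)_\Q$ in both proofs. The $\Ext$ group then vanishes automatically, and $N_\Q = 0$ by (c).
\end{proof}

\subsection{The unstable case}

We consider the diagram
\begin{equation}\label{unstableDiagram}
\vcenter{\xymatrix{
\Ds \ar[r]^i \ar[d]^{\Omega d} & \Shat \ar[r]^\pi \ar@{.>}[d]^{\widehat s} & S_* \ar[r]^-{\ch_S} \ar[d]^s & \Ds[-1] \ar[d]^d \\
\Ds \ar[r]^i & \Shat \ar[r]^\pi & S_* \ar[r]^-{\ch_S} & \Ds[-1].
}}
\end{equation}
Its rows remain fiber sequences after motivic localization. Indeed, $\Ds[-1]$ is the sectionwise base component of the motivic space $\Omega^\infty(R[1])$. Its Nisnevich sheafification is the subpresheaf formed by the locally trivial components. Any subpresheaf formed by components of an $\A^1$-invariant presheaf is $\A^1$-invariant. So localization only adds components to $\Ds[-1]$, and this changes neither its loop space nor $\Shat$.

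We say that $(\Omega d, \widehat s, s)$ is a \emph{morphism of fibrations} if there is a pointed homotopy $\pi \widehat s \simeq s\pi$ such that the resulting self-map of the fiber $\Ds$ of $\pi$ equals $\Omega d$ in $\Ho(S)$. The left and middle squares of \eqref{unstableDiagram} then commute.

\begin{theo}\label{unstable}
Let $s$, $d$ be maps in $\Ho(S)$ with $\ch_S s = d\, \ch_S$.
\begin{enumerate}[(1)]
\item For any $S$, there is exactly one $\widehat s \in [\Shat, \Shat]$ such that $(\Omega d, \widehat s, s)$ is a morphism of fibrations.
\item Assume condition (a). If $\widehat s{}' \in [\Shat, \Shat]$ is any map making the left square of \eqref{unstableDiagram} commute, then $\Omega \widehat s{}' = \Omega \widehat s$ in $\Ho(S)$. Moreover, $\widehat s{}'$ and $\widehat s$ agree on $\pi_n \Shat(X)$ for all $n \geq 0$ and $X \in \Sm/S$.
\end{enumerate}
\end{theo}

For (1) we apply the classical Leray--Hirsch argument to $i$, whose fiber is $K$.

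\begin{lemm}\label{LH}
The map $i^* : \HD^*(\Shat, *) \to \HD^*(\Ds, *)$ is injective.
\end{lemm}

\begin{proof}
We work with presheaves of spaces, and first remove the factor $\Z$ from the fiber. For connected $X$, the weight zero part $x_0 \in \HD^0(X,0)$ of a section $x \in \Ds(X)$ is a real function on the finite set $\pi_0 X(\CC)$. Let $\Dt \subset \Ds$ be defined by the condition that $0 \leq \min x_0 < 1$ on every connected component of $X$. This is a subpresheaf. Indeed, a map $X' \to X$ of connected smooth $S$-schemes is surjective on $\pi_0$ of the complex points, because the absolute Galois group of $k$ permutes the geometric components of $X_k$ transitively.

Let $X \to \Shat$ be a map with $X \in \Sm/S$. It lifts to some $x \in \Ds(X)$, since $S_*(X)$ is connected. After adding the Chern character of a virtual trivial bundle on each component, we may assume $x \in \Dt(X)$. The map $v \mapsto x + \ch(v)$ identifies $X \times K$ with $X \times_{\Shat} \Ds$. As $\ch_0$ is the rank, it restricts to an equivalence
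$$X \times \Kt \simeq X \times_{\Shat} \Dt.$$
The tautological classes $\xi_p \in \HD^{2p}(\Dt, p)$, $p \geq 1$, pull back to $x^*\xi_p + \ch_p$. By Lemma \ref{polynomial}, the monomials $\mu$ in the $\xi_p$ therefore form a basis of $\HD^*(X \times_{\Shat} \Dt, *)$ over $\HD^*(X,*)$.

Let $H_w(T)$ be the spectrum of maps from $\Sigma^\infty_{\PP^1} T_+$ to $\HD\{w\}$. Fix a representative on $\Dt$ of each monomial $\mu$, and let $|\mu|$ be its weight. Multiplication by these representatives is an equivalence
$$\bigoplus_\mu H_{w - |\mu|}(X) \to H_w(X \times_{\Shat} \Dt),$$
natural in the object $X \to \Shat$. Its inverse, followed by the projection to the summand $\mu = 1$, is a natural retraction of the pullback $H_w(X) \to H_w(X \times_{\Shat} \Dt)$. The presheaf $\Shat$ is the colimit of all the $X$ mapping to it, and so $\Dt$ is the colimit of the $X \times_{\Shat} \Dt$. In the limit we get a retraction of $H_w(\Shat) \to H_w(\Dt)$. This last map factors through $H_w(\Ds)$, which proves the lemma.
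\end{proof}

\begin{proof}[Proof of Theorem \ref{unstable}]
(1): Any map induced by $(s,d)$ has the required property. For unicity, note that a map $\widehat s$ together with a homotopy $\pi\widehat s \simeq s\pi$ is the same as a null-homotopy of $\ch_S s \pi$. The classes of such null-homotopies form a torsor under $[\Shat, \Ds]$. Acting by $\psi \in [\Shat, \Ds]$ changes the self-map of the fiber by $\psi i \in [\Ds, \Ds]$. If the self-map is unchanged, then $\psi = 0$ by Lemma \ref{LH} and \eqref{mapsToD}.

(2): We first show that any $g \in [K,K]$ with $\ch \circ g = 0$ is zero. By Section \ref{reminders}, it suffices to see that $\ch$ is injective on $K_0(\Gr_{d,r})$. Injectivity passes from $K_0(X)$ to $K_0(\PP(\mathcal E))$ for any vector bundle $\mathcal E$ on $X$. Indeed, the basis $([\cO(1)]-1)^j$ of the latter group maps to $(e^c - 1)^j$, where $c = c_1(\cO(1))$. These elements form a basis over $\oplus_p \HD^{2p}(X,p)$, because their matrix in terms of the basis $c^j$ is unitriangular modulo the nilpotent ideal of positive weights. The variety of complete flags in $\cO^{d+r}$ is an iterated projective bundle over both $S$ and $\Gr_{d,r}$. So $\ch$ is injective on its $K_0$ by (a), and this group contains $K_0(\Gr_{d,r})$.

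Next, choose a pointed homotopy $H : \widehat s{}' i \simeq \widehat s i$. Regard $K$ as the fiber of $i$. Its points are then pairs $(x,\gamma)$, with $x$ in $\Ds$ and $\gamma$ a path in $\Shat$ from the base point to $i(x)$, and $q : \Omega\Shat \to K$ is $\gamma \mapsto (0,\gamma)$. Concatenation of paths defines
$$\chi : K \to \Omega\Shat, \qquad \chi(x,\gamma) := \widehat s{}'(\gamma) \cdot H(x) \cdot \widehat s(\gamma)^{-1},$$
and $\chi q = \Omega\widehat s{}' - \Omega\widehat s$. Since $\ch \circ q\chi = 0$, the previous paragraph gives $q\chi = 0$. So $\chi$ factors through a map $\theta : K \to \Omega\Ds$ to the fiber of $q$. By Lemma \ref{vanishing}, $\theta q = 0$. Hence $\Omega\widehat s{}' = \Omega\widehat s$, which also settles the claim on $\pi_n$ for $n \geq 1$. For $n=0$ it follows from the surjectivity of $\pi_0\Ds(X) \to \pi_0\Shat(X)$.
\end{proof}

\begin{rema}\label{gap}
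Read literally, \cite[Theorem 6.1(i)]{Sch} claims, under (a) and (b), that $\widehat s{}' = \widehat s$ before looping whenever $\widehat s{}'$ makes the left and middle squares of \eqref{unstableDiagram} commute, possibly by unrelated homotopies. We leave this claim undecided. The proof in the arXiv version reduces it to the stable case by asserting that the counit $\Sigma^\infty_{\PP^1}\Omega^\infty \BGL \to \BGL$ is an isomorphism. That assertion is false: it would make every pointed self-map of $K$ an infinite loop map, whereas $x \mapsto x^2$ is not additive on $K_0$. The role of the claim in the construction of \eqref{main} in \cite{Sch} is to make an identification of homotopy fibers independent of choices, and Theorem \ref{comparison} provides this.
\end{rema}

\end{document}
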